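\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\square$\medskip\par}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\op}[1]{\|#1\|}
\newcommand{\fro}[1]{\|#1\|_{F}}
\newcommand{\nuc}[1]{\|#1\|_{*}}
\newcommand{\two}[1]{\|#1\|_{\ell_2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\trace}{\operatorname{trace}}

\title{A short proof of the tight oracle bounds\\ for low-rank matrix recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Cand\`es and Plan proved that the matrix Dantzig selector and the
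  matrix Lasso attain the ideal bias-variance trade-off, up to a
  constant, from an optimal order of random measurements. They proved
  this first for low-rank matrices and then, by a longer argument, for
  matrices of full rank. This paper derives both theorems, for both
  estimators, from one deterministic inequality with a one-page proof.
  The main observation is that the nuclear norm of either estimator can
  be compared with that of an arbitrary matrix, feasible or not. The
  argument needs no rank-penalized estimate, no quotient property and no
  division into noise regimes. It also removes the upper limit on the
  number of measurements in the full-rank theorem and relaxes the
  isometry condition for the Lasso. Short proofs of the restricted
  isometry property and of the noise bound are included.
\end{abstract}

\section{Introduction}

Suppose that a matrix $M$, whose larger dimension is $n$, is observed
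through linear measurements with noise of variance $\sigma^2$.
Estimating one term of its singular value decomposition (SVD) costs
about $n\sigma^2$ in variance, and ignoring that term costs
$\sigma_i^2(M)$ in squared bias. An oracle which makes the better choice
for every term incurs the error
\[
\sum_i \min(\sigma_i^2(M), n\sigma^2).
\]
Cand\`es and Plan \cite[Theorem 2.6]{CP} showed that nuclear-norm
minimization matches this error up to a constant when $M$ has rank $r$
and about $nr$ random measurements are taken. For Gaussian measurements
they extended the bound to every $M$, at the price of an additional term
$\sum_{i>r}\sigma_i^2(M)$ \cite[Theorem 2.7]{CP}. Our purpose is to give
a simpler proof of this result in both of its forms.

\subsection{A few simplifications}
The proof differs from that in \cite{CP} in three places.
\begin{itemize}
\item \textbf{Comparison with an arbitrary matrix.} One would like to
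  compare the estimate with the part of $M$ above the noise level, but
  that matrix need not be feasible for the Dantzig selector. In
  \cite{CP} it is replaced by the solution of a rank-penalized problem,
  which is then shown to be feasible, of low rank, close to $M$ and
  close to the estimate. Lemma \ref{lem:compare} below permits the
  direct comparison. Its proof uses an auxiliary matrix only as a
  feasible point, so there is no auxiliary rank to control. Controlling
  that rank is what leads to the three noise regimes in \cite{CP}.
\item \textbf{Projection of the tail.} For full-rank matrices, \cite{CP}
  proves by a covering argument that the image of the nuclear-norm ball
  contains a large Euclidean ball (the NNQ property). We only project
  the tail of $M$ onto the span of the measurement matrices. This
  preserves its measurements and, by Cauchy--Schwarz, makes its nuclear
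  norm small enough.
\item \textbf{One net argument.} The noise level and the isometry
  constant are both bounded by norms of multilinear forms. One standard
  lemma handles both, and no covering of the SVD is needed.
\end{itemize}

\subsection{Prior literature}
Oracle bounds of this type were obtained for sparse vectors by Cand\`es
and Tao \cite{DS}, and the restricted isometry property (RIP) was
brought to matrices by Recht, Fazel and Parrilo \cite{RFP}. Since
\cite{CP}, the isometry conditions have been sharpened. Cai and Zhang
\cite{CZ} proved the low-rank oracle bound for the Dantzig selector when
$\delta_r<1/3$, $r\ge2$, and Zhang \cite{Zhang} recently found the sharp
threshold for the Lasso to attain the minimax rate. Liu \cite{Liu}
adapted the full-rank theorem to Pauli measurements. The oracle bounds in
\cite{CZ,Liu} follow the method of \cite{CP}. For penalized estimators,
prediction bounds relative to an arbitrary low-rank matrix are well
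known; see e.g.~\cite{KLT}.

Our ingredients have clear precedents. Bickel, Ritov and Tsybakov
\cite{BRT} use the fact that the Lasso solution is feasible for the
Dantzig selector. Lemma \ref{lem:compare} combines this with the idea,
from \cite{CP}, of building the auxiliary matrix from noiseless data; the
Lasso half of that lemma is the usual basic inequality. Replacing a tail
by a proxy with the same measurements goes back to Wojtaszczyk
\cite{Woj}, and preimages of least Euclidean norm have been used to
verify quotient properties \cite{Liu,BA}. The use of Mirsky's inequality
follows Oymak et al.~\cite{OMFH}, the decomposition into blocks is from
\cite{CRT}, and the net lemma is a familiar way of bounding tensor norms
\cite{TS}. The contribution here is Theorem \ref{thm:det}, obtained by
applying the comparison lemma twice, and the direct derivation of both
oracle bounds from it.

\subsection{Problem setup}
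The data are
\begin{equation}
y=\cA(M)+z,
\end{equation}
where $M\in\R^{n_1\times n_2}$ is unknown and $[\cA(X)]_i=\ip{A_i}{X}$
for $i=1,\dots,m$. We put $n=\max(n_1,n_2)$. The noise is called
\emph{Gaussian} if $z\sim\cN(0,\sigma^2I_m)$ independently of $\cA$.

\subsection{Algorithms}
For a parameter $\lambda>0$, the \emph{matrix Dantzig selector} is
\begin{equation}\label{eq:ds}
\text{minimize}\quad\nuc{X}\qquad\text{subject to}\quad
\op{\cA^*(y-\cA(X))}\le\lambda,
\end{equation}
and the \emph{matrix Lasso} is
\begin{equation}\label{eq:lasso}
\text{minimize}\quad\tfrac12\two{\cA(X)-y}^2+\lambda\nuc{X}.
\end{equation}
(The Lasso parameter is called $\mu$ in \cite{CP}.) Throughout, $\hat M$
is any solution of either program. In both cases
\begin{equation}\label{eq:residual}
\op{\cA^*(y-\cA(\hat M))}\le\lambda.
\end{equation}
For the Lasso, this follows by comparing $\hat M$ with $\hat M+tuv^*$ for
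unit vectors $u,v$ and letting $t\downarrow0$. The next lemma guides the
choice of $\lambda$; the constant $\delta_1$ is defined in Section
\ref{sec:rip}.

\begin{lemma}\label{lem:noise}
  If $\delta_1\le\sqrt2-1$ and the noise is Gaussian, then
  $\op{\cA^*(z)}\le8\sqrt n\,\sigma$ with probability at least
  $1-2e^{-n}$.
\end{lemma}

\subsection{Organization of the paper}
Section \ref{sec:results} states the RIP theorem, the deterministic
inequality and the two oracle bounds. Section \ref{sec:proofs} proves
them in that order, and Section \ref{sec:discussion} comments on the
scope of the argument.

\subsection{Notation}
We write $\op{X}$, $\fro{X}$ and $\nuc{X}$ for the operator, Frobenius
and nuclear norms, $\ip XY=\trace(X^*Y)$ for the inner product, and
$\cA^*$ for the adjoint of $\cA$. Singular values $\sigma_i(X)$ are
listed in decreasing order and continued by zeros. Theorem numbers from
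\cite{CP} refer to its arXiv version.

\section{Main Results}\label{sec:results}

\subsection{Matrix RIP}\label{sec:rip}
\begin{definition}
  For an integer $r\ge1$, the isometry constant $\delta_r$ is the
  supremum of $\bigl|\two{\cA(X)}^2-\fro X^2\bigr|$ over all $X$ with
  $\rank(X)\le r$ and $\fro X\le1$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.3]{CP}}]\label{thm:rip}
  Let $\cA$ be random. Assume that for each $0<t<1$ there are $C,c>0$
  such that every fixed $X$ obeys
  \begin{equation}\label{eq:conc}
    \Prob\Bigl(\bigl|\two{\cA(X)}^2-\fro X^2\bigr|>t\fro X^2\Bigr)\le Ce^{-cm}.
  \end{equation}
  Fix $0<\delta<1$ and take the constants belonging to $t=\delta/2$. If
  $m\ge25nr/c$, then $\delta_r\le\delta$ with probability at least
  $1-Ce^{-cm/2}$.
\end{theorem}

In the \emph{Gaussian ensemble}, all entries of the $A_i$ are independent
$\cN(0,1/m)$ variables. This ensemble obeys \eqref{eq:conc} by the
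Chernoff bound for a chi-squared variable,
\begin{equation}\label{eq:chi}
\Prob\bigl(|\chi^2_p-p|>tp\bigr)\le2\exp\bigl(-p(t^2/4-t^3/6)\bigr),
\qquad 0<t<1.
\end{equation}

\subsection{One inequality for the matrix Dantzig selector and the matrix Lasso}
The two programs enter the analysis through a single number: set
$\theta=0$ for the Dantzig selector and $\theta=1/2$ for the Lasso. The
corresponding isometry threshold is
\begin{equation}\label{eq:threshold}
\delta_\star=\Bigl(1+\frac{\sqrt2}{1-\theta}\Bigr)^{-1}=
\begin{cases}
\sqrt2-1&\text{for the Dantzig selector},\\
(2\sqrt2-1)/7\approx0.261&\text{for the Lasso}.
\end{cases}
\end{equation}
The thresholds in \cite{CP} are $\sqrt2-1$ and
$(3\sqrt2-1)/17\approx0.191$, respectively.

\begin{theorem}\label{thm:det}
  Assume $\delta_{4r}<\delta_\star$ and $\op{\cA^*(z)}\le\lambda/2$. Let
  $0\le k\le r$, and let $X$ and $E$ be any matrices with $\rank(X)\le k$
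  and $\cA(X+E)=\cA(M)$. Then
  \begin{equation}\label{eq:det}
    \fro{\hat M-X}^2\le C\Bigl(k\lambda^2+\two{\cA(E)}^2+\frac{\nuc E^2}{r}\Bigr),
  \end{equation}
  where $C$ is an increasing function of $\delta_{4r}/\delta_\star$ alone.
\end{theorem}

What matters is that two different ranks appear. The variance term
involves only the rank $k$ of the comparison matrix, whereas $\nuc E^2$
is divided by the possibly much larger rank $r$ at which the RIP holds.
The choice $X=M$, $E=0$ gives the minimax-rate bound
$\fro{\hat M-M}^2\le Cr\lambda^2$ of \cite[Theorem 2.4]{CP}; see also the
remark closing Section \ref{sec:det}.

\subsection{Oracle inequalities}
In the next two theorems the noise is Gaussian and the parameter is that
of \cite{CP}:\footnote{These are the values in \cite[Theorem 2.7]{CP}.
  The values $16n\sigma$ and $32n\sigma^2$ displayed in
  \cite[Theorem 2.6]{CP} are misprints for them.}
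\begin{equation}\label{eq:lambda}
\lambda=16\sqrt n\,\sigma\ \text{ for the Dantzig selector},\qquad
\lambda=32\sqrt n\,\sigma\ \text{ for the Lasso}.
\end{equation}

\begin{theorem}[{cf.~\cite[Theorem 2.6]{CP}}]\label{thm:oracle}
  If $\rank(M)\le r$ and $\delta_{4r}<\delta_\star$, then with
  probability at least $1-2e^{-n}$,
  \begin{equation}
    \fro{\hat M-M}^2\le C\sum_i\min(\sigma_i^2(M),n\sigma^2),
  \end{equation}
  where $C$ depends only on $\delta_{4r}$.
\end{theorem}

\subsection{Extension to full-rank matrices}
\begin{theorem}[{cf.~\cite[Theorem 2.7]{CP}}]\label{thm:full}
  There are numerical constants $c_1,C,D,d>0$ with the following
  property. Let $M$ be any fixed matrix, let $\cA$ be drawn from the
  Gaussian ensemble, and let $1\le\bar r\le c_1m/n$. Then with
  probability at least $1-De^{-dn}$,
  \begin{equation}\label{eq:full}
    \fro{\hat M-M}^2\le C\Bigl(\sum_{i\le\bar r}\min(\sigma_i^2(M),n\sigma^2)
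    +\sum_{i>\bar r}\sigma_i^2(M)\Bigr).
  \end{equation}
\end{theorem}

The statement in \cite{CP} has the further hypothesis
$m\le c_0n^2/\log(m/n)$, which its authors expected to be unnecessary.
It also mentions an extension to ensembles with the NNQ property, which
we obtain at the end of Section \ref{sec:full}.

\section{Proofs}\label{sec:proofs}

We begin with three standard facts. First, let
\[
B(X,Y)=\ip{\cA(X)}{\cA(Y)}-\ip XY .
\]
Since $4B(X,Y)=B(X+Y,X+Y)-B(X-Y,X-Y)$, the parallelogram law shows that
for $\fro X,\fro Y\le1$,
\begin{equation}\label{eq:polar}
|B(Z,Z)|\le t\fro Z^2\ \text{ for }Z=X\pm Y
\quad\Longrightarrow\quad|B(X,Y)|\le t.
\end{equation}
Second, Mirsky's inequality \cite{Mirsky} states that\footnote{Here is
  the classical argument. For symmetric $S,T$, split $S-T=D_+-D_-$ into
  positive and negative parts and put $G=S+D_-=T+D_+$. As $G\succeq S,T$,
  the ordered eigenvalues obey $|s_i-t_i|\le2g_i-s_i-t_i$, and the
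  right-hand sides add up to $\trace(D_++D_-)=\nuc{S-T}$. Apply this to
  the symmetric dilations
  $\left[\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right]$ of $Z=X$
  and $Z=-H$, whose eigenvalues are $\pm\sigma_i(Z)$ and zeros.}
\begin{equation}\label{eq:mirsky}
\nuc{X+H}\ge\sum_i|\sigma_i(X)-\sigma_i(H)|.
\end{equation}
The third fact is needed only for Lemma \ref{lem:noise} and Theorem
\ref{thm:rip}.

\begin{lemma}\label{lem:net}
  Let $\Omega$ be the product of the unit balls of $q$ real normed
  spaces whose dimensions add up to $p$. There is a set
  $\Omega_0\subset\Omega$ of at most $(4q+1)^p$ points such that every
  $q$-linear form $F$ obeys $\sup_\Omega|F|\le2\max_{\Omega_0}|F|$.
\end{lemma}
\begin{proof}
  By comparing volumes, a unit ball of dimension $p'$ contains an
  $\epsilon$-net with at most $(1+2/\epsilon)^{p'}$ points. Let
  $\Omega_0$ be the product of such nets with $\epsilon=1/(2q)$. Move
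  the $q$ arguments of $F$ to nearby net points one at a time. Each move
  changes $F$ by at most $\epsilon\sup_\Omega|F|$, so
  $\sup_\Omega|F|\le\max_{\Omega_0}|F|+\frac12\sup_\Omega|F|$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:noise}}
Apply Lemma \ref{lem:net} to $F(u,v)=\ip{\cA(uv^*)}{z}$ on two Euclidean
balls, so that $\sup_\Omega|F|=\op{\cA^*(z)}$. At each point of
$\Omega_0$, the value of $F$ is a centered Gaussian with variance at most
$(1+\delta_1)\sigma^2\le\sqrt2\sigma^2$. Hence
\[
\Prob\bigl(\op{\cA^*(z)}>8\sqrt n\,\sigma\bigr)
\le\Prob\bigl(\max_{\Omega_0}|F|>4\sqrt n\,\sigma\bigr)
\le9^{2n}\cdot2e^{-4\sqrt2\,n}\le2e^{-n}.
\]

\subsection{Proof of Theorem \ref{thm:rip}}
Any $X$ with $\rank(X)\le r$ and $\fro X\le1$ factors as $UR$, where
$U\in\R^{n_1\times r}$ and $R\in\R^{r\times n_2}$ obey $\op U\le1$ and
$\fro R\le1$. Conversely, every such product has $\fro{UR}\le1$. Lemma
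\ref{lem:net}, applied with these norms to
\[
F(U,R,U',R')=B(UR,U'R'),
\]
gives $\delta_r\le2\max_{\Omega_0}|F|$ with $|\Omega_0|\le17^{4nr}$. By
\eqref{eq:conc} and \eqref{eq:polar}, at each point of $\Omega_0$ we have
$|F|\le\delta/2$ except with probability $2Ce^{-cm}$. Therefore
$\Prob(\delta_r>\delta)\le2C\,17^{4nr}e^{-cm}$, which is at most
$Ce^{-cm/2}$ when $cm\ge25nr$.

\subsection{Proof of Theorem \ref{thm:det}}\label{sec:det}
The following comparison requires no assumption on $\cA$.

\begin{lemma}\label{lem:compare}
  If $\op{\cA^*(z)}\le\lambda/2$, then every matrix $Y$ obeys
  \begin{equation}\label{eq:compare}
    \nuc{\hat M}\le\nuc Y+\lambda^{-1}\two{\cA(Y-M)}^2+\theta\nuc{\hat M-Y}.
  \end{equation}
\end{lemma}
\begin{proof}
  For the Dantzig selector, let $L$ minimize
  $\Phi(Y)=\nuc Y+\lambda^{-1}\two{\cA(Y-M)}^2$. This is a Lasso with
  data $\cA(M)$ and parameter $\lambda/2$, so \eqref{eq:residual} gives
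  $\op{\cA^*\cA(M-L)}\le\lambda/2$. Thus $L$ is feasible for
  \eqref{eq:ds}, and $\nuc{\hat M}\le\nuc L\le\Phi(L)\le\Phi(Y)$.

  For the Lasso, compare the objective at $\hat M$ and at $Y$,
  substitute $y=\cA(M)+z$, and discard the term
  $\frac12\two{\cA(\hat M-M)}^2$ to get
  \[
  \lambda\nuc{\hat M}\le\lambda\nuc Y+\tfrac12\two{\cA(Y-M)}^2+\ip{\cA^*(z)}{\hat M-Y}.
  \]
  The last term is at most $\frac\lambda2\nuc{\hat M-Y}$.
\end{proof}

We now prove the theorem. Put $H=\hat M-X$ and split its SVD as
$H=H_1+H_2+\cdots$, where $H_1$ carries the $2r$ largest singular values,
$H_2$ the next $2r$, and so on. Write
\[
h=\fro{H_1},\qquad\varepsilon=\two{\cA(E)},\qquad\eta=\nuc E/\sqrt r.
\]

\paragraph{Optimality.} Since $\rank(X)\le k$, \eqref{eq:mirsky} gives
\[
\nuc{\hat M}\ge\nuc X+\nuc H-2\sum_{i\le k}\sigma_i(H)\ge\nuc X+\nuc H-2\sqrt k\,h.
\]
On the other hand, Lemma \ref{lem:compare} with $Y=X$ and with $Y=X+E$
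gives
\[
\nuc{\hat M}\le\nuc X+\theta\nuc H+\min\bigl(\varepsilon^2/\lambda,\ (1+\theta)\nuc E\bigr).
\]
As $\theta\le1/2$, these two bounds imply
\begin{equation}\label{eq:cone}
\nuc H\le\frac{2\sqrt k}{1-\theta}\,h+\min\bigl(2\varepsilon^2/\lambda,\ 3\nuc E\bigr).
\end{equation}
We shall use each term of the minimum once.

\paragraph{The residual.} By \eqref{eq:residual} and the bound on the
noise, $\op{\cA^*\cA(\hat M-M)}\le2\lambda$. Since
$\cA(H)=\cA(\hat M-M)+\cA(E)$,
\[
\two{\cA(H)}^2=\ip{H}{\cA^*\cA(\hat M-M)}+\ip{\cA(H)}{\cA(E)}
\le2\lambda\nuc H+\tfrac12\two{\cA(H)}^2+\tfrac12\varepsilon^2.
\]
The first term of the minimum in \eqref{eq:cone} now yields
\begin{equation}\label{eq:pred}
\two{\cA(H)}^2\le4\lambda\nuc H+\varepsilon^2\le16\lambda\sqrt k\,h+9\varepsilon^2.
\end{equation}

\paragraph{The RIP.} No singular value of $H_{j+1}$ exceeds the average
$\nuc{H_j}/(2r)$, so $\fro{H_{j+1}}\le\nuc{H_j}/\sqrt{2r}$. The second
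term of the minimum in \eqref{eq:cone}, together with $k\le r$ and
\eqref{eq:threshold}, gives
\begin{equation}\label{eq:blocks}
\fro H\le\sum_{j\ge1}\fro{H_j}\le h+\frac{\nuc H}{\sqrt{2r}}\le\frac h{\delta_\star}+3\eta.
\end{equation}
By \eqref{eq:polar} we have $|B(H_1,H_j)|\le\delta_{4r}h\fro{H_j}$ for
all $j\ge1$, and also $\two{\cA(H_1)}\le\sqrt2\,h$. Hence
\[
h^2=\ip{H_1}{H}=\ip{\cA(H_1)}{\cA(H)}-\sum_{j\ge1}B(H_1,H_j)
\le\sqrt2\,h\two{\cA(H)}+\delta_{4r}h\Bigl(\frac h{\delta_\star}+3\eta\Bigr).
\]
With $\gamma=1-\delta_{4r}/\delta_\star>0$, it follows that
$\gamma h\le\sqrt2\two{\cA(H)}+3\eta$. Square this and insert
\eqref{eq:pred}:
\[
\gamma^2h^2\le64\lambda\sqrt k\,h+36\varepsilon^2+18\eta^2.
\]
Thus $h\le64\lambda\sqrt k/\gamma^2+(6\varepsilon+5\eta)/\gamma$, and
\eqref{eq:det} follows from \eqref{eq:blocks}.\hfill$\square$

\medskip\noindent\textbf{Remark.} Two boundary cases of the Dantzig
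selector are considered in \cite{CP}. In both, $X+E$ is itself feasible,
so \eqref{eq:compare} holds at $Y=X+E$ without the lemma. If $X=M$ and
$E=0$, the proof therefore needs only $\op{\cA^*(z)}\le\lambda$. If $z=0$
and $\lambda=0$, then $\cA(H)=\cA(E)$ replaces \eqref{eq:pred}, and
\eqref{eq:det} remains true. In particular, Theorems \ref{thm:oracle} and
\ref{thm:full} hold for the Dantzig selector with $\sigma=0$.

\subsection{Proof of Theorem \ref{thm:oracle}}\label{sec:oracle}
We make a choice which serves for both oracle bounds. For any $M$, let
$k$ be the number of indices $i\le r$ with $\sigma_i(M)>\lambda$. Let $X$
consist of the first $k$ terms of the SVD of $M$, and put $W=M-X$.
Suppose that a matrix $E$ and a constant $K$ obey
\begin{equation}\label{eq:proxy}
\cA(E)=\cA(W),\qquad\two{\cA(W)}^2\le2\fro W^2,\qquad\nuc E^2\le Kr\fro W^2.
\end{equation}
If $\delta_{4r}<\delta_\star$ and $\op{\cA^*(z)}\le\lambda/2$, then
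Theorem \ref{thm:det} and the triangle inequality give
\begin{equation}\label{eq:risk}
\fro{\hat M-M}^2\le C'\bigl(k\lambda^2+\fro W^2\bigr)
=C'\Bigl(\sum_{i\le r}\min(\sigma_i^2(M),\lambda^2)+\sum_{i>r}\sigma_i^2(M)\Bigr),
\end{equation}
where $C'=2C(2+K)+2$. By \eqref{eq:lambda}, replacing $\lambda^2$ by
$n\sigma^2$ costs only a numerical factor.

When $\rank(M)\le r$, the matrix $W$ also has rank at most $r$. Then
\eqref{eq:proxy} holds with $E=W$ and $K=1$, by the RIP and
Cauchy--Schwarz. Lemma \ref{lem:noise} supplies the bound on the noise,
and the theorem is proved.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:full}}\label{sec:full}
The right-hand side of \eqref{eq:full} is nonincreasing in $\bar r$, so
we may take $\bar r=r:=\lfloor c_1m/n\rfloor$. Since $r\ge1$, we have
$m/n\le2r/c_1$. Choose $c_1\le1$ so small that Theorem \ref{thm:rip}
gives $\delta_{4r}\le1/4<\delta_\star$ except with probability
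$2e^{-c'm}$, for a numerical $c'>0$. Given such an $\cA$, Lemma
\ref{lem:noise} gives $\op{\cA^*(z)}\le\lambda/2$ except with probability
$2e^{-n}$. It remains to verify \eqref{eq:proxy}.

The matrix $W$ of Section \ref{sec:oracle} is not random, so by
\eqref{eq:chi} the second condition fails with probability at most
$2e^{-m/24}$. Let $E$ be the orthogonal projection of $W$ onto the span
of $A_1,\dots,A_m$. Then $\cA(E)=\cA(W)$, which is the first condition.
With $N=n_1n_2$, we claim that
\begin{equation}\label{eq:proj}
\fro E^2\le\frac{3m}{N}\fro W^2
\end{equation}
except with probability $4e^{-m/24}$. This is trivial if $m\ge N$.
Otherwise the span is a uniformly distributed subspace of dimension $m$.
By rotation invariance, $\fro E^2$ is then distributed as
\[
\frac{g_1^2+\dots+g_m^2}{g_1^2+\dots+g_N^2}\,\fro W^2,
\]
where the $g_i$ are independent standard normal variables. By
\eqref{eq:chi}, outside an event of the stated probability the numerator
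is at most $3m/2$ and the denominator is at least $N/2$. This proves the
claim. Finally, $\rank(E)\le\min(n_1,n_2)=N/n$, so
\[
\nuc E^2\le\frac Nn\fro E^2\le\frac{3m}{n}\fro W^2\le\frac6{c_1}\,r\fro W^2.
\]
Thus \eqref{eq:proxy} holds with $K=6/c_1$, and \eqref{eq:risk} gives
\eqref{eq:full}. Since $m\ge n$, the failure probabilities add up to at
most $De^{-dn}$.\hfill$\square$

\medskip\noindent\textbf{Remark.} Beyond \eqref{eq:conc}, the Gaussian
distribution of $\cA$ was used only to produce $E$. The NNQ property with
constant $\alpha\sqrt{n/m}$ says that every $w\in\R^m$ equals $\cA(E)$
for some $E$ with $\nuc E\le\alpha^{-1}\sqrt{m/n}\,\two w$. Taking
$w=\cA(W)$ gives \eqref{eq:proxy} with $K=4/(c_1\alpha^2)$. Hence Theorem
\ref{thm:full} holds for every ensemble obeying \eqref{eq:conc}, with
constants depending on $\alpha$ and on the ensemble, once the probability
that NNQ fails is added to the failure probability.

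\section{Discussion}\label{sec:discussion}
The three error bounds of \cite{CP} correspond to three choices of $E$ in
Theorem \ref{thm:det}. The minimax rate comes from $E=0$, the oracle bound
from taking $E$ to be the tail of $M$, and the full-rank bound from taking
$E$ to be the projection of that tail. The matching lower bounds on the
minimax and oracle risks in \cite{CP} are separate least-squares
calculations, which we have neither used nor changed.

We have not tried to optimize the isometry thresholds; see
\cite{CZ,Zhang} for sharp conditions. As in \cite{CP}, the event in
Theorem \ref{thm:oracle} does not depend on $M$, while Theorem
\ref{thm:full} concerns one fixed matrix at a time. In the proof above,
that dependence enters only through the two quantities $\two{\cA(W)}$ and
$\fro E$.

\small
\begin{thebibliography}{99}

\bibitem{BRT} P.~J. Bickel, Y.~Ritov and A.~B. Tsybakov.
Simultaneous analysis of Lasso and Dantzig selector.
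\emph{Ann. Statist.}, 37:1705--1732, 2009.

\bibitem{BA} S.~Brugiapaglia and B.~Adcock.
Robustness to unknown error in sparse regularization.
\emph{IEEE Trans. Inform. Theory}, 64, 2018. arXiv:1705.10299.

\bibitem{CZ} T.~T. Cai and A.~Zhang.
Sharp RIP bound for sparse signal and low-rank matrix recovery.
\emph{Appl. Comput. Harmon. Anal.}, 35:74--93, 2013. arXiv:1302.1236.

\bibitem{CP} E.~J. Cand\`es and Y.~Plan.
Tight oracle bounds for low-rank matrix recovery from a minimal number of
random measurements. arXiv:1001.0339. Journal version in
\emph{IEEE Trans. Inform. Theory}, 57:2342--2359, 2011.

\bibitem{CRT} E.~J. Cand\`es, J.~Romberg and T.~Tao.
Stable signal recovery from incomplete and inaccurate measurements.
\emph{Comm. Pure Appl. Math.}, 59:1207--1223, 2006.

\bibitem{DS} E.~J. Cand\`es and T.~Tao.
The Dantzig selector: statistical estimation when $p$ is much larger than $n$.
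\emph{Ann. Statist.}, 35:2313--2351, 2007.

\bibitem{KLT} V.~Koltchinskii, K.~Lounici and A.~B. Tsybakov.
Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion.
\emph{Ann. Statist.}, 39:2302--2329, 2011.

\bibitem{Liu} Y.-K. Liu.
Universal low-rank matrix recovery from Pauli measurements.
In \emph{Advances in Neural Information Processing Systems}, 2011. arXiv:1103.2816.

\bibitem{Mirsky} L.~Mirsky.
Symmetric gauge functions and unitarily invariant norms.
\emph{Quart. J. Math.}, 11:50--59, 1960.

\bibitem{OMFH} S.~Oymak, K.~Mohan, M.~Fazel and B.~Hassibi.
A simplified approach to recovery conditions for low rank matrices.
arXiv:1103.1178, 2011.

\bibitem{RFP} B.~Recht, M.~Fazel and P.~A. Parrilo.
Guaranteed minimum-rank solutions of linear matrix equations via nuclear
norm minimization. \emph{SIAM Rev.}, 52:471--501, 2010.

\bibitem{TS} R.~Tomioka and T.~Suzuki.
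Spectral norm of random tensors. arXiv:1407.1870, 2014.

\bibitem{Woj} P.~Wojtaszczyk.
Stability and instance optimality for Gaussian measurements in compressed sensing.
\emph{Found. Comput. Math.}, 10:1--13, 2010.

\bibitem{Zhang} R.~Y. Zhang.
Sharp restricted isometry thresholds for global minima of rank-restricted
matrix LASSO. arXiv:2608.29018, 2026.

\end{thebibliography}
\end{document}
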